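\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{mainremark}{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title{$\Omega$-stable reversible systems with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dynamical system is reversible when an involution conjugates it to its inverse.

We show that the $\Omega$-stability conjecture of Palis and Smale is false in the reversible category. In every dimension $n\geq4$ there is a smooth reversible diffeomorphism with a cycle, all of whose $C^1$-small reversible perturbations have a non-wandering set made of the same finite number of hyperbolic fixed points. Consequently, the theorem of Aoki and Hayashi on star diffeomorphisms and the connecting lemma for pseudo-orbits also fail in this category. There are similar examples for reversible vector fields and for non-orientable line fields. Dimension four is sharp: up to dimension three, an $\Omega$-stable reversible Axiom A diffeomorphism has no cycles, provided that its symmetry sets have at most half the dimension of the manifold.
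\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $M$ be a closed, connected, smooth manifold of dimension $n$, and let $R\colon M\to M$ be a smooth involution. A diffeomorphism $f$ is \emph{$R$-reversible} if $RfR=f^{-1}$, and a vector field $X$ is $R$-reversible if $R_*X=-X$. We write $\Diff^1_R(M)$ and $\mathfrak X^1_R(M)$ for the spaces of such systems, with the $C^1$ topology. The image of an orbit under $R$ is again an orbit, travelled backwards, which we call its \emph{mirror}. If $f$ is reversible then $Rf$ is also an involution, and $\Fix(R)$ and $\Fix(Rf)$ are the \emph{symmetry sets} of $f$. In the setting of Devaney \cite{D}, which comes from mechanics, they have dimension $n/2$. See \cite{LR} for a survey.

Recall that $f$ is \emph{Axiom A} if its non-wandering set $\Omega(f)$ is hyperbolic and is the closure of the periodic points. Then $\Omega(f)$ splits into finitely many transitive \emph{basic sets}.

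\begin{definition}
A \emph{cycle} is a sequence of distinct basic sets $\Lambda_i$, $i\in\Z/k\Z$, $k\geq2$, such that $W^u(\Lambda_i)\cap W^s(\Lambda_{i+1})\neq\emptyset$ for every $i$.
\end{definition}

\begin{definition}
Let $\mathcal D$ be a space of diffeomorphisms and $f\in\mathcal D$. We say that $f$ is \emph{$\Omega$-stable in $\mathcal D$} if $g|_{\Omega(g)}$ is topologically conjugate to $f|_{\Omega(f)}$ for all $g\in\mathcal D$ near $f$. We say that $f$ is \emph{star in $\mathcal D$} if all periodic orbits of all $g\in\mathcal D$ near $f$ are hyperbolic.
\end{definition}

For vector fields one uses orbit equivalence, and the singularities of a star field are also required to be hyperbolic.

Palis and Smale \cite{PS} conjectured that the $\Omega$-stable systems are the Axiom A systems without cycles. Smale \cite{Sm} proved that these conditions are sufficient. Palis \cite{P1} showed that a cycle can always be perturbed into an explosion of the non-wandering set, and later completed the proof in the $C^1$ topology \cite{P2}, building on the work of Ma\~n\'e \cite{Ma}. Aoki \cite{A} and Hayashi \cite{H1} then showed that the star property is enough.

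\begin{theorem}\label{classical}
For $f\in\Diff^1(M)$ the following are equivalent: $f$ is $\Omega$-stable in $\Diff^1(M)$; $f$ is star in $\Diff^1(M)$; $f$ is Axiom A without cycles.
\end{theorem}

For flows, the conjecture was proved by Hayashi \cite{H2}, and Gan and Wen \cite{GW} proved that nonsingular star vector fields are Axiom A without cycles.

A reversible system has fewer perturbations, since each change along an orbit must be repeated along its mirror. The reversible form of the Palis--Smale conjecture reads as follows.

\begin{conjecture}\label{conj}
A diffeomorphism which is $\Omega$-stable in $\Diff^1_R(M)$ is Axiom A and has no cycles.
\end{conjecture}

The closest results that we know concern area-preserving reversible maps of surfaces. For these, Bessa, Carvalho and Rodrigues \cite{BCR} developed perturbation tools, and Bessa and Rodrigues \cite{BR} obtained a closing lemma and showed that the $C^1$-structurally stable maps are the Anosov ones. For reversible flows, Homburg and Lamb \cite{HL} showed that transverse symmetric homoclinic tangles are not $C^1$-structurally stable.

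Our first result disproves Conjecture \ref{conj}. What fails is the no-cycle condition, which is the elementary part of the classical theorem.

\begin{maintheorem}\label{th1}
Let $n\geq4$ and $-1\leq d\leq n-2$. There are a closed $n$-manifold $M$, an involution $R$, a $C^\infty$ diffeomorphism $f\in\Diff^1_R(M)$ and a neighborhood $\mathcal U$ of $f$ in $\Diff^1_R(M)$ such that:
\begin{enumerate}
\item $\Omega(f)$ is a finite set of hyperbolic fixed points, and $\Omega(g)$ is its continuation for every $g\in\mathcal U$;
\item $f$ has a cycle;
\item both symmetry sets have dimension $d$ (they are empty if $d=-1$).
\end{enumerate}
In particular $f$ is $\Omega$-stable and star in $\Diff^1_R(M)$. If $0\leq d\leq n-3$, one can take $M$ to be a torus and $R$ linear.
\end{maintheorem}

The case $d=n/2$ is included for every even $n\geq4$. As $f$ is smooth, the conjecture fails in every $C^r$ topology, $1\leq r\leq\infty$.

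By the connecting lemma of Bonatti and Crovisier \cite{BC}, if all periodic orbits of a diffeomorphism are hyperbolic, then any chain recurrent point can be made periodic by a $C^1$-small perturbation. This has no reversible version.

\begin{maincorollary}\label{cor1}
The diffeomorphism $f$ of Theorem \ref{th1} has a chain recurrent point with a neighborhood $U$ such that $g^k(U)\cap U=\emptyset$ for all $k\geq1$ and all $g\in\Diff^1_R(M)$ near $f$.
\end{maincorollary}

For flows the phenomenon already occurs in dimension three.

\begin{maintheorem}\label{th2}
Let $n\geq3$ and $-1\leq d\leq n-2$. There are a closed $n$-manifold $M$, an involution $R$ with $\dim\Fix(R)=d$, and a $C^\infty$ vector field $X\in\mathfrak X^1_R(M)$ with a cycle, such that $\Omega(X)$ is a finite set of hyperbolic singularities and $\Omega(X')$ is its continuation for every $X'\in\mathfrak X^1_R(M)$ near $X$.
\end{maintheorem}

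A non-orientable line field lifts, on its orientation cover, to a vector field which is reversed by the deck transformation. Hence the next result shows that the theorem of Gan and Wen depends on the orientability of the orbit foliation.

\begin{maincorollary}\label{cor2}
For every $n\geq5$ there is a smooth line field $L$, without singularities, on a closed $n$-manifold, with the following properties. The oriented lift of $L$ has a cycle, and its non-wandering set is a finite union of hyperbolic closed orbits. For every line field $C^1$-close to $L$, the non-wandering set of the lift is the continuation of these orbits.
\end{maincorollary}

Two earlier examples should be compared with ours. Li and Wen \cite{LW} found singular star flows which are Axiom A and have a cycle, but these are not $\Omega$-stable. Labarca and Pacifico \cite{LP} found stable non-hyperbolic flows on manifolds with boundary, where the invariant boundary preserves a non-transverse connection. Our non-transverse connection is not preserved by the symmetry. It can be unfolded in any direction, and no unfolding creates recurrence.

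The reason is that the cycle has the form
$$p\to q\to Rq\to Rp\to p,$$
so it contains both the connection $p\to q$ and its mirror. An orbit going around the cycle therefore gives two orbit segments which follow $p\to q$. We arrange that they arrive at $p$ from opposite sides and leave $q$ on opposite sides. Each of these conditions forces the vector joining the two segments to be almost tangent to a certain plane, and the two planes meet only at $0$.

This needs four dimensions, and our last result shows that the restriction is not an artifact of the construction.

\begin{maintheorem}\label{th3}
Let $n\leq3$ and let $f\in\Diff^1_R(M)$ be an Axiom A diffeomorphism whose symmetry sets have dimension at most $n/2$. Then $f$ is $\Omega$-stable in $\Diff^1_R(M)$ if and only if it has no cycles.
\end{maintheorem}

\begin{mainremark}
Our examples are Axiom A, and the point in Corollary \ref{cor1} is wandering. We do not decide whether reversible $\Omega$-stability implies Axiom A, nor whether every non-wandering point can be closed by a reversible perturbation.
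\end{mainremark}

Section \ref{prelim} collects standard facts. In Section \ref{aux} we build one half of the example and prove that it cannot be crossed in two opposite ways. Theorem \ref{th1} and Corollary \ref{cor1} are proved in Section \ref{s1}, and Theorem \ref{th2} and Corollary \ref{cor2} in Section \ref{s2}. Section \ref{s3} contains the proof of Theorem \ref{th3} and depends only on Section \ref{prelim}.

\section{Definitions and auxiliary results}\label{prelim}

We use the following facts from hyperbolic theory (see \cite{Sh}).

\begin{itemize}
\item A compact hyperbolic set of $f$ has a continuation for every $g$ which is $C^1$-close to $f$. It depends continuously on $g$, and the dynamics on it is conjugate to the original one. A hyperbolic fixed point has a neighborhood in which, for all such $g$, its continuation is the only full orbit.
\item Any two periodic orbits of a basic set $\Lambda$ are joined by heteroclinic orbits in $\Lambda$. If $x\in W^u(\Lambda)$, there are points on unstable manifolds of periodic orbits of $\Lambda$ whose backward orbits stay arbitrarily close to that of $x$. The same holds for $W^s(\Lambda)$.
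\item (The $\lambda$-lemma.) Let $P$ be a hyperbolic periodic orbit and $\Delta$ a disc of dimension $\dim W^u(P)$ which meets $W^s(P)$ transversely at a point $c$. Then every compact disc in $W^u(P)$ is a $C^1$-limit of forward iterates of neighborhoods of $c$ in $\Delta$ which shrink to $c$.
\end{itemize}

For a compact set $W$, let $CR_W(g)$ be the set of points which lie, for every $\epsilon>0$, on a periodic $\epsilon$-pseudo-orbit of $g$ contained in $W$.

\begin{lemma}\label{CR}
Suppose that $CR_W(f)$ is a finite set of hyperbolic fixed points in the interior of $W$. Then $CR_W(g)$ is its continuation for every $g$ which is $C^1$-close to $f$ near $W$. The same holds for flows.
\end{lemma}

\begin{proof}
If $g_j\to f$, every limit of points of $CR_W(g_j)$ belongs to $CR_W(f)$. So $CR_W(g)$ is an invariant set contained in small neighborhoods of the fixed points.
\end{proof}

The next lemma lists the local perturbations that we need. Item (c) is the elementary case of Franks' lemma \cite{F}.

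\begin{lemma}\label{elem}
Let $B\subset\R^n$ be a ball centered at $0$. Diffeomorphisms supported in $B$ and tending to the identity in the $C^1$ topology can be chosen so as to do any one of the following:
\begin{enumerate}
\item[(a)] send $u_j$ to $u_j+w_j$, where $u_j,w_j\to0$;
\item[(b)] send $u_j$ to $u_j+w_j$ and $u'_j$ to $u'_j+w'_j$, where all four vectors tend to $0$ and $|w_j-w'_j|=o(|u_j-u'_j|)$;
\item[(c)] fix $0$ with a prescribed derivative $A_j\to\mathrm{Id}$;
\item[(d)] fix $0$ and send the germ at $0$ of a $C^1$ arc to the germ of a given $C^1$ arc tangent to it.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (c), cut off an affine map with a fixed bump function. For (b), first translate $u'_j$ by $w'_j-w_j$ within a ball of radius $|u_j-u_j'|/2$, and then apply the translation used in (a). For (d), cut off at smaller and smaller radii a local diffeomorphism, tangent to the identity, which maps one arc to the other.
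\end{proof}

Such perturbations are made reversible by doubling them, as in \cite{BCR}.

\begin{lemma}\label{surgery}
Let $g\in\Diff^1_R(M)$ and $S=Rg$. Let $h$ be a diffeomorphism supported in an open set $B$ with $B\cap S(B)=\emptyset$. Then $g'=Rh^{-1}Sh$ is $R$-reversible, equals $gh$ on $B$, and equals $g$ outside $B\cup S(B)$. Moreover $g'\to g$ as $h\to\mathrm{Id}$.
\end{lemma}

\begin{proof}
The map $Rg'=h^{-1}Sh$ is an involution, so $g'$ is reversible. The other assertions follow from $g=RS$ and the fact that $h$ is the identity outside $B$.
\end{proof}

\section{Auxiliary lemmas}\label{aux}

No perturbation in this section is assumed to be reversible.

Let $m=n-1\geq2$ and $\T=\R/2\pi\Z$. For $t\in\T$, let $|t|$ be the distance to $0$. We write $(\theta,y)$ for the points of $\R\times\T^m$ and $e_0,e_1,\dots,e_m$ for the coordinate vectors, with $e_0=\partial_\theta$. We use the maximum norm.

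We first describe a plug, which we call the \emph{gate}. Put $s(t)=\sin t\cos t$ and
$$Y(y)=\big(s(y_1),2s(y_2),\dots,2s(y_m)\big).$$
This is the gradient of $\ell(y)=\frac12\sin^2y_1+\sum_{i\geq2}\sin^2y_i$, and its zeros are hyperbolic. Its flow $\varphi^t$ multiplies $\tan y_1$ by $e^t$ and $\tan y_i$ by $e^{2t}$ for $i\geq2$. Define
\begin{align*}
A&=\{y:\ |\cos y_1|\leq\tfrac12,\ |y_i|\leq\tfrac1{10}\text{ for }i\geq2\},\\
K&=\{y:\ |y_i|\leq\tfrac12\sin^2y_1\text{ for }i\geq2\}.
\end{align*}
The zeros of $Y$ in $A$ are $y^\pm=\pm\frac\pi2e_1$. If $\varphi^t(y)\in A$ with $t\geq0$, then $1/\sin^2y_1\leq1+e^{2t}/3\leq\frac43e^{2t}$ and $|y_i|\leq e^{-2t}\tan\frac1{10}$ for $i\geq2$. Hence
\begin{equation}\label{AK}
\varphi^{-t}(A)\subset K\quad\text{for all }t\geq0.
\end{equation}

Choose smooth functions as follows:
\begin{itemize}
\item $\chi\colon\T^m\to[0,1]$ is even in $y_1$, equals $1$ near $y^\pm$, and satisfies $\varphi^{-t}(\operatorname{supp}\chi)\subset A$ for $0\leq t\leq1$;
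\item $v_0\colon\R\to[-1,1]$ equals $1$ for $|\theta|\geq2$, and its only zeros are simple zeros at $\pm1$;
\item $b\colon\R\to[0,1]$ equals $1$ for $|\theta|\leq4$ and $0$ for $|\theta|\geq5$.
\end{itemize}
The gate is the vector field
$$Z(\theta,y)=\big(v(\theta,y),\,b(\theta)Y(y)\big),\qquad v=\chi(y)+(1-\chi(y))v_0(\theta).$$
It equals $e_0$ for $|\theta|\geq5$. Its orbits are stopped near $\theta=-1$ unless $y$ comes close to $y^+$ or $y^-$. Let $G$ be the time-one map of $Z$.

\begin{lemma}\label{gradient}
The field $Z$ has finitely many singularities, all hyperbolic, and there is a smooth function which increases strictly along all its other orbits.
\end{lemma}

\begin{proof}
If $v=0$ then $b=1$. So the singularities are the points $(\pm1,y)$ with $Y(y)=0$ and $y\neq y^\pm$. Near them $Z=(v_0,Y)$, so they are hyperbolic.

Let $V(\theta,y)=\int_0^\theta v(t,y)\,dt$. Since $\chi$ is locally constant near the zeros of $Y$, we have $\|\nabla_yV\|\leq C\|Y\|$ for some $C$, where $\|\cdot\|$ is the Euclidean norm. The derivative of $V+(C+1)\ell$ along $Z$ is then at least $v^2+b\|Y\|^2$.
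\end{proof}

Let $g$ be a diffeomorphism which is $C^1$-close to $G$ on $[-10,10]\times\T^m$. A \emph{passage} of $g$ is a finite orbit segment $z(k)=(\theta(k),y(k))$, $k\geq0$, contained in this set, which starts in $\{\theta\leq-6\}$ and ends in $\{\theta\geq6\}$. Its \emph{release time} $k^*$ is the least $k$ with $\theta(k+1)>0$.

\begin{lemma}\label{passage}
Let $g_j\to G$, and let $z^j$ be a passage of $g_j$ with release time $k_j^*$.
\begin{enumerate}
\item[(a)] For large $j$ we have $y^j(k_j^*)\in A$. For $k\geq k_j^*$ the numbers $\sin y_1^j(k)$ have modulus at least $3/4$ and a constant sign, called the \emph{sign of the passage}.
\item[(b)] Suppose that all these passages have sign $\varepsilon$, that $k_j\leq k_j^*$, and that $y^j(k_j)\to y$. Then $y\in K$ and $\varepsilon\sin y_1\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $G$ adds $1$ to $\theta$ when $|\theta|\geq3$, and it sends $\{\theta\geq-3\}$ into $\{\theta\geq-2\}$. So, for large $j$, a passage has at most $20$ points with $|\theta|>3$. It follows that
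$$|y^j(k+1)-\varphi^{t_k}(y^j(k))|\leq\delta_j,$$
where $\delta_j\to0$, $t_k\in[0,1]$, and $t_k=1$ for all but at most $20$ indices.

Call a closed arc $I\subset\T$ \emph{trapping} if $s$ points strictly into $I$ at both endpoints. For $0<\eta<\pi/2$, the arcs $\{|t|\geq\eta\}$ and $\pm[\eta,\pi-\eta]$ are trapping. Suppose that $j$ is large and that a coordinate of $y^j(k)$ is close to $I$. A step with $t_k=1$ brings it into $I$, and any other step increases its distance to $I$ by at most $\delta_j$. Therefore a coordinate which enters $I$ stays within $20\delta_j$ of $I$ afterwards.

(a) If $y\notin A$, then $\chi(\varphi^t(y))=0$ for $0\leq t\leq1$. The $\theta$-component of $G(\theta,y)$ is then $\psi(\theta)$, where $\psi$ is the time-one map of $v_0$. For $\theta\leq0$ we have $\psi(\theta)\leq\psi(0)<0$. So $y^j(k_j^*)\in A$ for large $j$. The second assertion follows by using the arcs $\pm[\pi/3,2\pi/3]$.

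(b) If $\varepsilon\sin y_1<0$, the arc $-\varepsilon[\eta,\pi-\eta]$ with $\eta$ small shows that the sign is $-\varepsilon$, a contradiction.

If $y_i=0$ for all $i\geq2$, then $y\in K$. Otherwise fix $i\geq2$ with $y_i\neq0$. Since $|y_i^j(k_j^*)|\leq1/10$, the trapping arcs give $\eta>0$ such that
$$\eta\leq|y^j_i(k)|\leq1/5\quad\text{for }k_j\leq k\leq k_j^*$$
and large $j$. In this range a step with $t_k=1$ increases $|y_i|$ by a fixed amount, and the other steps decrease it by at most $\delta_j$. So $k_j^*-k_j$ is bounded. In the limit $\varphi^t(y)\in A$ for some $t\geq0$, and \eqref{AK} gives $y\in K$.
\end{proof}

The fixed point $(-1,0)$ has stable direction $e_0$ and weak unstable direction $e_1$. The next lemma says that two passages of opposite signs cannot be separated along the strong unstable directions. This role of the weak direction is familiar from homoclinic bifurcation theory (see \cite{HS}).

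\begin{lemma}\label{cone}
Let $g_j\to G$ in the $C^1$ topology, and let $z^j,\bar z^j$ be passages of $g_j$ of opposite signs. Suppose that $z^j(0)$ and $\bar z^j(0)$ converge to the same point $z=(\theta,0)$. Then every limit $w$ of the unit vectors in the direction of $z^j(0)-\bar z^j(0)$ lies in $\operatorname{span}(e_0,e_1)$.
\end{lemma}

\begin{proof}
Write vectors as $(w_0,w_1,w')\in\R\times\R\times\R^{m-1}$. Suppose that $w'\neq0$, and pass to the corresponding subsequence. Consider the cone
$$\mathcal C=\{|w'|\geq\max(|w_0|,|w_1|)\}.$$
Along the axis $\{y=0\}$ the derivative $DG$ is diagonal. At $(-1,0)$ it is $\operatorname{diag}(\lambda,e,e^2,\dots,e^2)$ with $0<\lambda<1$. Hence there is a box
$$B=\{|\theta+1|\leq\rho,\ |y|\leq\rho\}$$
with two properties, for large $j$. First, $g_j(B)\subset\{|\theta+1|<\rho\}$. Second, if the difference of two points of $B$ is in $\mathcal C$, so is the difference of their images under $g_j$.

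The forward $G$-orbit of $z$ converges to $(-1,0)$. So we can fix $N$ such that $G^N(z)\in\operatorname{int}B$ and $DG^N(z)w\in\operatorname{int}\mathcal C$. For large $j$, the points $z^j(N)$ and $\bar z^j(N)$ are in $B$ and their difference is in $\mathcal C$.

Fix $0<r<\min(\rho/3,1/20)$. Let $k_j$ be the first time at which one of the two passages has $|y_1|\geq r$. For large $j$ we have $k_j>N$, and by Lemma \ref{passage}(a) $k_j$ does not exceed either release time. Up to time $k_j$, both passages satisfy $|y_1|\leq3r$. By Lemma \ref{passage}(b), for large $j$ they also satisfy $|y_i|\leq5r^2$ for $i\geq2$ up to that time. They therefore stay in $B$ from time $N$ to time $k_j$, and
$$z^j(k_j)-\bar z^j(k_j)\in\mathcal C.$$
The last $m-1$ components of this vector are at most $10r^2<r/2$ in modulus. By the sign condition in Lemma \ref{passage}(b), its $e_1$-component has modulus at least $r-o(1)$. This is a contradiction.
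\end{proof}

We now place two gates back to back, with different weak directions. Let
$$J(\theta,y)=(-\theta,y_2,y_1,y_3,\dots,y_m),\qquad Z_+(\theta,y)=Z(\theta-20,y).$$
Define $X_0=Z_+$ for $\theta\geq0$ and $X_0=-J_*Z_+$ for $\theta\leq0$. This field equals $e_0$ for $|\theta|\leq15$ and for $|\theta|\geq25$. Put
$$W=[-30,30]\times\T^m,\qquad p=(-19,0),\qquad q=(19,0).$$

For the rest of this section assume that $m\geq3$. We insert a shear between the two gates. Let $u\colon\R\to\R$ be smooth, with $u(\theta)=0$ for $\theta\leq0$ and $u(\theta)=2\pi\theta$ for $\theta\geq1$. The diffeomorphism
$$D(\theta,y)=\big(\theta,\,y+(u(\theta+1)-u(\theta))e_3\big)$$
is the identity for $|\theta|\geq1$. Let $F=X_0^1\circ D$, where $X_0^1$ is the time-one map of $X_0$. On $[10,30]\times\T^m$, both $F$ and $JF^{-1}J$ are the map $G$ translated by $20$. Summing the shears gives
\begin{equation}\label{middle}
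F^{-24}(\theta,y)=(\theta-24,\ y-2\pi\theta e_3)\qquad\text{for }11\leq\theta\leq13.
\end{equation}

If $c\leq-23$, or $-18\leq c\leq17$, or $c\geq22$, then $F$ maps $\{\theta\geq c\}$ into $\{\theta\geq c+1\}$. So a periodic pseudo-orbit with small jumps stays inside one of the two gates. By Lemma \ref{gradient},
\begin{equation}\label{CRF}
CR_W(F)\text{ is a finite set of hyperbolic fixed points in }\operatorname{int}W.
\end{equation}

Let $g$ be $C^1$-close to $F$ near $W$. A \emph{crossing} of $g$ is a finite orbit segment in $W$ from $\{\theta\leq-26\}$ to $\{\theta\geq26\}$. Its \emph{left sign} is the sign of $\sin y_2$ at its first point, and its \emph{right sign} is the sign of $\sin y_1$ at its last point. By Lemma \ref{passage}(a), applied to $g$ and to $Jg^{-1}J$, both sines have modulus at least $3/4$, and the signs do not change when the segment is extended within $W$. The pair (left sign, right sign) is the \emph{type} of the crossing.

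\begin{lemma}\label{key}
There is a $C^1$-open neighborhood $\mathcal V$ of $F$, defined by closeness near $W$, such that no $g\in\mathcal V$ has two crossings of opposite types $(\delta,\varepsilon)$ and $(-\delta,-\varepsilon)$.
\end{lemma}

\begin{proof}
Otherwise there are $g_j\to F$ with two such crossings. Choose a point on each, $z_j$ and $\bar z_j$, with $|\theta-12|\leq3/5$. These points are distinct. Up to the translation by $20$, they start passages of $g_j$ of opposite signs. Likewise, $Jg_j^{-24}(z_j)$ and $Jg_j^{-24}(\bar z_j)$ start passages of $Jg_j^{-1}J$ of opposite signs.

Let $(\theta,y)$ be a limit point of $(z_j)$ or of $(\bar z_j)$. By Lemma \ref{passage}(b) and \eqref{middle}, both
$$(y_1,y_2,y_3,\dots,y_m)\quad\text{and}\quad(y_2,y_1,y_3-2\pi\theta,y_4,\dots,y_m)$$
belong to $K$. In particular $|y_2|\leq\frac12|y_1|$ and $|y_1|\leq\frac12|y_2|$, so $y_1=y_2=0$. The definition of $K$ now gives $y=0$ and $\theta\in\Z$. Thus both $z_j$ and $\bar z_j$ converge to $(12,0)$.

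Let $w$ be a limit of the unit vectors in the direction of $z_j-\bar z_j$. Lemma \ref{cone}, applied to $g_j$, gives $w=\alpha e_0+\beta e_1$. The same lemma, applied to $Jg_j^{-1}J$, gives
$$DF^{-24}w=\alpha e_0+\beta e_1-2\pi\alpha e_3\in\operatorname{span}(e_0,e_2).$$
Hence $\alpha=\beta=0$, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s1}

We glue $W$ to its mirror image, much as the two halves of a Wilson plug \cite{Wi} are glued, but by maps which reverse the signs.

Consider the $Z$-orbit of $(-1,te_1)$, for a small $t>0$. In the past it converges to $(-1,0)$. If it remained in $\{\theta\leq2\}$ for all positive time, then $y$ would converge to $y^+$, near which $v=1$. This is impossible, so the orbit leaves the gate, with $y=ae_1$ for some $a\in(0,\pi/2)$. The gate is symmetric under $y_1\mapsto-y_1$. Therefore, both for $X_0$ and for $F$,
\begin{equation}\label{exits}
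(30,\pm ae_1)\in W^u(q),\qquad(-30,\pm ae_2)\in W^s(p).
\end{equation}

Choose involutions $\iota_\pm$ of $\T^m$ such that
\begin{equation}\label{iota}
\begin{aligned}
&\iota_+\text{ reverses the sign of }\sin y_1,&&\iota_+(ae_1)=-ae_1,\\
&\iota_-\text{ reverses the sign of }\sin y_2,&&\iota_-(ae_2)=-ae_2,
\end{aligned}
\end{equation}
and $\dim\Fix(\iota_\pm)=d$. This can be done as follows.
\begin{itemize}
\item If $0\leq d\leq n-3$, let $\iota_+=\iota_-$ fix $d$ of the coordinates $y_3,\dots,y_m$ and change the sign of all the other coordinates of $y$.
\item If $d=n-2$, let $\iota_+$ change only the sign of $y_1$, and $\iota_-$ only that of $y_2$.
\item If $d=-1$, take an odd diffeomorphism $\kappa$ of $\T$ which preserves $(0,\pi)$ and has $\kappa(a)=\pi/2$. Let $\iota_+$ act on $y_1$, and $\iota_-$ on $y_2$, by $t\mapsto\kappa^{-1}(\kappa(t)+\pi)$.
\end{itemize}

Put $R_\pm(\theta,y)=(\pm60-\theta,\iota_\pm y)$ and $\tau=R_+R_-$. The map $\tau$ adds $120$ to $\theta$. The quotient $M=(\R\times\T^m)/\tau$ is a closed manifold, on which $R_+$ and $R_-$ induce the same involution $R$. In the first case above, $M$ is a torus and $R$ is linear with respect to the origin $(30,0)$.

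Near $\partial W$ the map $F$ is the unit translation in $\theta$. So there is a unique smooth diffeomorphism $\tilde f$ of $\R\times\T^m$ which equals $F$ on $W$ and satisfies $R_\pm\tilde fR_\pm=\tilde f^{-1}$. It induces $f\in\Diff^1_R(M)$. The set $\Fix(R)$ consists of $\{\pm30\}\times\Fix(\iota_\pm)$. Since $\tilde f$ changes $\theta$ by at most $1$, the set $\Fix(Rf)$ consists of $\{\pm30-\frac12\}\times\Fix(\iota_\pm)$. This proves (3).

By \eqref{middle}, the orbit of $(12,0)$ goes from $p$ to $q$, and its mirror goes from $Rq$ to $Rp$. By \eqref{exits} and \eqref{iota}, the orbit of $(30,ae_1)$ goes from $q$ to $Rq$, and the orbit of $(-30,ae_2)$ goes from $Rp$ to $p$. So (2) will follow from (1).

We turn to (1). Let $g\in\Diff^1_R(M)$ be close to $f$, and let $\tilde g$ be its lift close to $\tilde f$. It is reversed by both $R_+$ and $R_-$, and it belongs to $\mathcal V$. The \emph{walls} $\{\theta\in30+60\Z\}$ divide $\R\times\T^m$ into slabs $W_k=\{|\theta-60k|\leq30\}$, and orbits go through the walls only from left to right.

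A unique element of the group generated by $R_\pm$ maps $W_k$ onto $W$. It sends orbit segments of $\tilde g$ to orbit segments of $\tilde g$, reversing time when $k$ is odd. An orbit which traverses $W_k$ thus gives a crossing of $W$, and we assign to it the type of this crossing. The successive walls are sent alternately to the right and left sides of $W$. Near a wall, $y$ barely changes under $\tilde g$. So \eqref{iota} gives the following rule.

\begin{quote}
($*$) When an orbit goes through a wall just before or just after traversing a slab, the sign attached to that wall is reversed.
\end{quote}

\begin{claim}\label{three}
No orbit of $\tilde g$ traverses three consecutive slabs.
\end{claim}

\begin{proof}
By ($*$), up to exchanging the roles of left and right, the three types would be $(\delta,\varepsilon)$, $(\delta',-\varepsilon)$ and $(-\delta',\varepsilon')$. If $\delta'=-\delta$, the first two are opposite. If $\delta'=\delta$, the third is opposite to the first or to the second. Both cases contradict Lemma \ref{key}.
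\end{proof}

By \eqref{CRF} and Lemma \ref{CR}, the set $CR_W(\tilde g)$ consists of the continuations of the fixed points of $F$. Suppose that $\Omega(g)$ contains a point other than these and their mirrors. The set $\Omega(g)$ is invariant under $g$ and $R$, so we may assume that this point has a lift $x\in W\setminus CR_W(\tilde g)$ with $|\theta(x)|\leq27$. There is a ball $B\subset W$ around $x$ which no orbit segment in $W$ meets twice.

Since the projection of $x$ is non-wandering, there are $x_i,x_i'\to x$ and integers $n_i\geq1$, $k_i\geq0$ with
$$\tilde g^{n_i}(x_i)=\tau^{k_i}(x_i').$$
For large $i$, the choice of $B$ excludes $k_i=0$, and Claim \ref{three} excludes $k_i\geq2$. So $k_i=1$, and the orbit of $x_i$ traverses $W_1$. After passing to a subsequence, the type $(\delta,\varepsilon)$ of this traversal does not depend on $i$. By ($*$), the forward orbit of $x_i$ leaves $W$ with right sign $-\varepsilon$, and the backward orbit of $x_i'$ leaves $W$ with left sign $-\delta$.

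Fix one crossing $\Gamma$ of $\tilde g$ of type $(\delta,\varepsilon)$. It does not contain $x$, for otherwise all points near $x$ would leave $W$ with right sign $\varepsilon$. Shrink $B$ so that it misses $\Gamma$. By Lemma \ref{elem}(a), there are $h_i\to\mathrm{Id}$, supported in $B$, with $h_i(x_i')=x_i$. For large $i$, the diffeomorphism $\tilde gh_i$, which need not be reversible, belongs to $\mathcal V$. It still has the crossing $\Gamma$. It also has a crossing of type $(-\delta,-\varepsilon)$, made of the past of $x_i'$ and the future of $x_i$. This contradicts Lemma \ref{key} and proves (1). \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
The point $(27,ae_1)$ lies on the connection from $q$ to $Rq$, so it is chain recurrent for $f$. Let $U$ be a ball around it of radius less than $\min(a/2,1/10)$, and let $g$ be reversible and close to $f$. Suppose that a forward $\tilde g$-orbit goes from $U$ to $\tau^k(U)$. Then $k\geq1$, because the orbit moves from $U$ to the right and leaves $W$. By Claim \ref{three}, $k=1$. By ($*$), the orbit traverses $W_1$ with a type $(\delta,-)$. Its segment in $W_2$, which ends in $\tau(U)$, then gives a crossing of type $(-\delta,+)$. This contradicts Lemma \ref{key}.
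\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s2}

Now $m\geq2$ and no shear is used. Let $M$ and $R$ be as in Section \ref{s1}. Extend $X_0|_W$ to a field reversed by $R_\pm$, and let $X$ be the induced field on $M$. The segment of the axis $\{y=0\}$ between $p$ and $q$ is a connection from $p$ to $q$. Together with its mirror and the orbits in \eqref{exits}, it forms the cycle $p\to q\to Rq\to Rp\to p$.

Crossings and their types are defined for flows as they were for maps.

\begin{claim}\label{keyflow}
No vector field which is $C^1$-close to $X_0$ near $W$ has two crossings of opposite types.
\end{claim}

\begin{proof}
Suppose that $X_j\to X_0$ have two such crossings, and let $z_j,\bar z_j$ be their points on $\{\theta=12\}$. We apply Lemmas \ref{passage} and \ref{cone} to the time-one maps, as in Lemma \ref{key}. Formula \eqref{middle} is replaced by $X_0^{-24}(\theta,y)=(\theta-24,y)$. As before, $z_j$ and $\bar z_j$ converge to $(12,0)$, and a limit direction $w$ of $z_j-\bar z_j$ lies in
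$$\operatorname{span}(e_0,e_1)\cap\operatorname{span}(e_0,e_2)=\R e_0.$$
But $z_j$ and $\bar z_j$ have the same $\theta$-coordinate, so $w=0$, a contradiction.
\end{proof}

Let $X'\in\mathfrak X^1_R(M)$ be close to $X$. Rule ($*$) and Claim \ref{three} hold for its lift, by Claim \ref{keyflow}. By Lemmas \ref{gradient} and \ref{CR}, the only chain recurrent points within $W$ are the continuations of the singularities.

Suppose that a regular point $x\in W$ projects to a non-wandering point. It has a flow box which no orbit segment in $W$ crosses twice. As in Section \ref{s1}, we obtain a crossing $\Gamma$ of some type $(\delta,\varepsilon)$ with $x\notin\Gamma$, and points $x_i,x_i'\to x$ whose forward and backward orbits, respectively, leave $W$ with signs $-\varepsilon$ and $-\delta$. Shrink the flow box so that it misses $\Gamma$. A perturbation supported in this box, whose $C^1$-size tends to $0$ as $i\to\infty$, joins the past of $x_i'$ to the future of $x_i$. This gives a crossing of type $(-\delta,-\varepsilon)$ and preserves $\Gamma$, contradicting Claim \ref{keyflow}. \qed

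\begin{proof}[Proof of Corollary \ref{cor2}]
Take $M$, $R$ and $f$ from Theorem \ref{th1}, in dimension $n-1$ and with $d=-1$. On the suspension
$$\widehat M=(\R\times M)/\big((t+1,x)\sim(t,f(x))\big)$$
the formula $\widehat R(t,x)=(-t,Rx)$ defines an involution which reverses $\partial_t$. Its fixed points would correspond to $\Fix(R)$ at $t=0$ and to $\Fix(Rf)$ at $t=1/2$, so it has none. Let $L$ be the line field induced by $\partial_t$ on $\widehat M/\widehat R$.

The lift of a line field close to $L$ is spanned by a unique vector field $X'$ with $dt(X')=1$. This field is close to $\partial_t$ and is reversed by $\widehat R$. Its return map to $\{t=0\}$ is therefore $R$-reversible and close to $f$, and Theorem \ref{th1} applies.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s3}

If $f$ has no cycles, it is $\Omega$-stable by Theorem \ref{classical}. There are no cycles when $n=1$. So let $n\in\{2,3\}$, and suppose that $f$ is $\Omega$-stable in $\Diff^1_R(M)$ and has a cycle. Following Palis \cite{P1}, we reach a contradiction by shortening the cycle. The new point is the treatment of a connection which occurs together with its mirror.

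Let $\mathcal U$ be a small open neighborhood of $f$ in $\Diff^1_R(M)$, and let $g\in\mathcal U$. The continuation of $\Omega(f)$ is contained in $\Omega(g)$ and has the same finite number of periodic points of each period. Since periodic points are dense in $\Omega(g)$, the two sets coincide. So $\Omega(g)$ is hyperbolic and depends continuously on $g\in\mathcal U$. We may also assume that $\dim\Fix(Rg)\leq1$, since the dimension of the fixed set of an involution at a point is determined by the trace of its derivative.

A \emph{connection} $P\to Q$ between periodic orbits of $g$ is a non-periodic orbit in $W^u(P)\cap W^s(Q)$. A \emph{circuit of length $k$} consists of distinct periodic orbits $P_i$, $i\in\Z/k\Z$, and connections $P_i\to P_{i+1}$, at least one of which lies outside $\Omega(g)$. A closed chain of connections, one of which lies outside $\Omega(g)$, contains a circuit. Homoclinic points are non-wandering, so every circuit has length at least $2$.

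A connection of a circuit is \emph{symmetric} if it equals its mirror, \emph{paired} if its mirror is another connection of the circuit, and \emph{free} otherwise.

\subsection*{Perturbing a connection}
Let $x$ be a point of a connection. It is isolated in the closure of the union of the connections of the circuit and their mirrors.

If the connection is not symmetric, we apply Lemma \ref{surgery} to a small ball around $x$. An orbit arriving at a point $z$ near $x$ then continues along the former orbit of $h(z)$.

A symmetric connection contains a point $x$ fixed by an involution $T\in\{R,Rg\}$, and near $x$ its stable manifold is the image of its unstable manifold under $T$. We choose this point, and a $C^1$ chart at $x$ in which $T$ is linear. We apply Lemma \ref{surgery} to a small ball around $g^{-2}(x)$, which does not change $T$ near $x$.

In both cases we can move the orbits arriving near $x$ by any of the maps of Lemma \ref{elem}. Among the connections of the circuit and their mirrors, only the given connection and its mirror are affected. Each orbit segment used below follows a specified path of connections as closely as we wish, and so meets the supports only at the intended places. By the continuity of $\Omega$ on $\mathcal U$, a new connection which passes close enough to a wandering point is itself wandering.

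\begin{claim}\label{exists}
Some $g\in\mathcal U$ has a circuit.
\end{claim}

\begin{proof}
Choose an orbit in each set $W^u(\Lambda_i)\cap W^s(\Lambda_{i+1})$ of the cycle. These orbits are wandering and accumulate only on $\Omega(f)$, so they can be perturbed as above. We make one perturbation for each orbit and its mirror.

Near a point $x$ of such an orbit, choose a point on the unstable manifold of a periodic orbit $P\subset\Lambda_i$ whose past follows that of $x$. If the orbit is not symmetric, move this point to a similarly chosen point on the stable manifold of a periodic orbit of $\Lambda_{i+1}$. If it is symmetric, move the point to $x\in\Fix(T)$. This gives a connection $P\to RP$, where $RP\subset\Lambda_{i+1}$. Heteroclinic orbits inside the basic sets complete these connections to a closed chain.
\end{proof}

Among all $g\in\mathcal U$ and all their circuits, choose one of minimal length and, subject to this, with as few non-free connections as possible. At the chosen point $x$ of a connection $P\to Q$, write $E^u=T_xW^u(P)$ and $E^s=T_xW^s(Q)$.

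\begin{claim}\label{general}
We may assume that $E^u\cap E^s=\{0\}$ for every non-free connection, and that $\dim E^u=\dim E^s=\dim_x\Fix(T)=1$ for every symmetric one.
\end{claim}

\begin{proof}
Suppose that a paired connection has $E^u\cap E^s\neq\{0\}$. By Lemma \ref{elem}(d) we can make $W^u(P)\cap W^s(Q)$ contain an arc through $x$. Replace the connection by the orbit of another point of this arc, and keep its former mirror. Both become free, contrary to our choice.

For a symmetric connection, let $E^\pm$ be the $\pm1$-eigenspaces of $T$ at $x$, so that $\dim E^+\leq1$. Suppose that $E^u\cap E^-\neq\{0\}$. By Lemma \ref{elem}(d) we can make $W^u(P)$ contain a short segment of $E^-$ centered at $x$. This segment is $T$-invariant, so it consists of points of connections $P\to RP$. Distinct points of the segment have distinct orbits. The orbit of any point other than $x$ is therefore free, again contrary to our choice.

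Hence $E^u\cap E^-=\{0\}$, which forces $\dim E^u=\dim E^+=1$. By Lemma \ref{elem}(c) we may tilt $E^u$ so that $E^u\neq E^+$. Then $E^s=TE^u\neq E^u$.
\end{proof}

If $n=2$, the non-free connections are now transverse, and the free ones can be made transverse by Lemma \ref{elem}(c). By the $\lambda$-lemma all the connections are then non-wandering, a contradiction.

From now on $n=3$. Then $RP\neq P$ for every periodic orbit $P$, because $R$ exchanges stable and unstable dimensions.

\begin{claim}\label{curves}
Every non-free connection has $\dim E^u=\dim E^s=1$. In particular, the connections before and after it are free.
\end{claim}

\begin{proof}
Otherwise, by Claim \ref{general}, some paired connection $P\to P'$ is transverse, with $\dim W^u(P)=\dim W^u(P')$. Let $P'\to Q$ be the next connection and $x$ its chosen point. By the $\lambda$-lemma, $W^u(P)$ accumulates on $x$. Move a nearby point of $W^u(P)$ to $x$.

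If $P'\to Q$ is free, we obtain a connection $P\to Q$ which replaces $P\to P'\to Q$. If it is paired, the circuit also contains $RQ\to RP'\to RP$, and this is replaced by the mirror of the new connection. If it is symmetric, we obtain a connection $P\to RP$ which replaces $P\to P'\to RP'\to RP$. In each case the circuit becomes shorter, a contradiction.

The last assertion holds because the stable and unstable dimensions of a periodic orbit add up to $3$.
\end{proof}

We will use the following construction. Let $c\colon P'\to P$ be a non-symmetric connection, and let $x$ lie on a connection leaving $P$. Take a disc through a point of $c$, transverse to $W^s(P)$ and of complementary dimension. By the $\lambda$-lemma, its iterates contain discs $\Delta_k$ converging in the $C^1$ topology to a neighborhood of $x$ in $W^u(P)$. Any one point of $\Delta_k$ can be placed on $W^u(P')$ by a perturbation at $c$, whose size tends to $0$ as $k\to\infty$. We call the $\Delta_k$ the \emph{discs coming from $c$}.

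\begin{claim}\label{nosym}
The circuit has no symmetric connection.
\end{claim}

\begin{proof}
Let $P\to RP$ be symmetric, preceded by $c\colon P_1\to P$ and followed by $c'\colon RP\to P_2$. Both $c$ and $c'$ are free. By Claim \ref{general}, there are coordinates centered at $x$ in which
$$T(x_1,x_2,x_3)=(x_2,x_1,-x_3),\qquad E^u=\R e_1.$$
Let $\Delta_k$ and $\Delta_k'$ be the curves coming from $c$ and from $Rc'$. The projections of $\Delta_k$ and $T\Delta_k'$ to the $(x_1,x_2)$-plane cross near $0$. So there are $t_k\to0$ such that $\Delta_k+t_ke_3$ meets $T(\Delta_k'+t_ke_3)=T\Delta_k'-t_ke_3$. After translating the arriving orbits by $t_ke_3$, we have an orbit segment which starts near a point of $c$, passes near $x$, and ends near a point of $c'$.

If $c\neq c'$, perturbations at these two points give a connection $P_1\to P_2$, and hence a shorter circuit. If $c=c'$, we choose the two points to be equal and close the segment there. This gives periodic points arbitrarily close to $x$. But $x\notin\Omega(g)$, since $P$ and $RP$ have different unstable dimensions. This contradicts the continuity of $\Omega$ on $\mathcal U$.
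\end{proof}

The next claim is the one that fails in dimension four.

\begin{claim}\label{nopair}
The circuit has no paired connection.
\end{claim}

\begin{proof}
Otherwise the circuit has the form
$$P_1\xrightarrow{c_1}P\to Q\rightsquigarrow P_2\xrightarrow{c_2}RQ\to RP\rightsquigarrow P_1,$$
where $P\to Q$ is paired, $c_1$ and $c_2$ are distinct free connections, and $\rightsquigarrow$ denotes a possibly empty path. The chosen point $x$ of $P\to Q$ is wandering, since $P$ and $Q$ have different unstable dimensions.

We may assume that $g$ is linear in charts near $P$. Indeed, this is achieved by a $C^1$-small perturbation near $P\cup RP$, using Lemma \ref{surgery}. Compact parts of the invariant manifolds move only slightly, and the connections, none of which is symmetric, are restored by Lemma \ref{elem}(a).

Take coordinates centered at $x$ with $E^u=\R e_1$ and $E^s=\R e_2$. Let $\Delta_k$ be the curves coming from $c_1$, starting with a segment parallel to the unstable axis in the linear chart. Let $\Delta_l'$ be the mirrors of the curves coming from $c_2$. They converge to an arc of $W^s(Q)$ through $x$, and any one of their points can be placed on $W^s(RP_2)$. Put
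$$\beta_k=\Delta_k\cap\{x_1=0\},\qquad\alpha_l=\Delta_l'\cap\{x_2=0\}.$$
These points tend to $0$. They are different from $0$, because the orbit of $x$ stays away from the chosen points of $c_1$ and $Rc_2$.

By linearity, $|\beta_k|$ is comparable to the norm of the $k$-th iterate of a nonzero vector under an invertible linear contraction. So the ratios $|\beta_{k+1}|/|\beta_k|$ are bounded away from $0$ and $\infty$, and we can choose $k=k(l)$ with $|\beta_k|$ comparable to $|\alpha_l|$. Rescale by $1/|\alpha_l|$ and pass to a subsequence. The four curves $W^u(P)$, $\Delta_k$, $W^s(Q)$, $\Delta_l'$ converge on compact sets to the lines
$$E^u,\qquad L=\beta+\R e_1,\qquad E^s,\qquad L'=\alpha+\R e_2,$$
where $\beta=(0,\beta^2,\beta^3)\neq0$ and $\alpha=(\alpha^1,0,\alpha^3)\neq0$.

If $\alpha^3\beta^3\neq0$, we may assume that $|\alpha^3|=|\beta^3|$. To see this, let $\mu=|\alpha^3/\beta^3|$ and take $N$ large. At each of the points $g^{-1}(x),\dots,g^{-N}(x)$, perturb by a map with small support which fixes the point and has derivative $\mu^{1/N}\mathrm{Id}$. By Lemma \ref{elem}(c) we remain in $\mathcal U$, and the circuit is unchanged. The curves arriving near $x$ are moved by a local diffeomorphism with derivative $\mu\,\mathrm{Id}$ at $x$. This replaces $\beta$ by $\mu\beta$ and leaves the other three limit lines unchanged.

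Suppose that, after translating the arriving lines $E^u,L$ by a common vector, we find two intersections with the departing lines $E^s,L'$, at two distinct points. Then Lemma \ref{elem}(b) realizes both intersections for the actual curves, when $l$ is large. Indeed, the two points to be moved are at a distance comparable to $|\alpha_l|$, and their displacements differ by $o(|\alpha_l|)$. We then perturb at $c_1$ if $L$ is used, and at $c_2$ if $L'$ is used. There are four cases.

\emph{Case $\beta^3=0$.} The line $L$ meets $E^s$ away from $0$, and $E^u$ meets $E^s$ at $0$. We obtain $P_1\to Q$ and keep $P\to Q$ and its mirror. This gives
$$P_1\to Q\rightsquigarrow P_2\to RQ\to RP\rightsquigarrow P_1.$$

\emph{Case $\alpha^3=0$.} In the same way we keep $P\to Q$ and obtain $P\to RP_2$, whose mirror is $P_2\to RP$. This gives
$$P_1\to P\to Q\rightsquigarrow P_2\to RP\rightsquigarrow P_1.$$

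\emph{Case $\alpha^3=\beta^3\neq0$.} The line $L$ meets $L'$ away from $0$. We obtain $P_1\to RP_2$ and keep $P\to Q$ and its mirror. Using the mirror of the path $Q\rightsquigarrow P_2$, we get
$$P_1\to RP_2\rightsquigarrow RQ\to RP\rightsquigarrow P_1.$$

\emph{Case $\alpha^3=-\beta^3\neq0$.} Translate by $\alpha^3e_3$. Then $L$ meets $E^s$ at height $0$, and $E^u$ meets $L'$ at height $\alpha^3$. We obtain $P_1\to Q$ and $P\to RP_2$, which gives
$$P_1\to Q\rightsquigarrow P_2\to RP\rightsquigarrow P_1.$$

Each of these closed chains is shorter than the original circuit. Each contains a connection passing arbitrarily close to $x$, which is therefore wandering. This contradicts minimality.
\end{proof}

By Claims \ref{nosym} and \ref{nopair}, all connections of the circuit are free. Take two consecutive ones, $c\colon P_1\to P$ and $P\to Q$, and a point $x$ on the second. Choose a point close to $x$ on a disc coming from $c$. Place it on $W^u(P_1)$ by a perturbation at $c$, and move it to $x$ by a perturbation at $x$. We obtain a connection $P_1\to Q$ which passes close to both former connections, and hence a shorter circuit. This contradiction proves Theorem \ref{th3}. \qed

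\end{document}
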